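\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\cb{{\mathbf c}}
\def\eb{{\mathbf e}}
\def\fb{{\mathbf f}}
\def\gb{{\mathbf g}}
\def\pb{{\mathbf p}}
\def\yb{{\mathbf y}}
\def\Bc{{\mathcal B}}
\def\Pc{{\mathcal P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[An elementary proof of the Ohsugi--Tsuchiya formula]
{An elementary proof of the Ohsugi--Tsuchiya formula for reflexive polytopes of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya attached a reflexive polytope $\Bc_G$ to each bipartite
graph $G$, and proved that its $h^*$-polynomial is $\gamma$-positive by
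expressing it through an interior polynomial. In this paper, we prove their
theorem by a short induction on $G$. The two sides of the formula satisfy
the same two recurrences, which come from two simple properties of the
maximum weight of a stable set. The only tool is K\H{o}nig's matching theorem.
In particular, we need no triangulation, no theory of generalized permutohedra,
and no appeal to the K\'alm\'an--Postnikov theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pc\subset\RR^d$ be a $d$-dimensional polytope with vertices in $\ZZ^d$.
Its {\em $h^*$-polynomial} is defined by
\[
\sum_{n\ge0}|n\Pc\cap\ZZ^d|\,x^n=\frac{h^*(\Pc,x)}{(1-x)^{d+1}}.
\]
One calls $\Pc$ {\em reflexive} if ${\bf 0}$ lies in its interior and the
vertices of its polar dual also belong to $\ZZ^d$. The $h^*$-polynomial is
{\em $\gamma$-positive} if it is a nonnegative linear combination of the
polynomials $x^k(x+1)^{d-2k}$ with $0\le k\le d/2$.

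For a simple graph $G$ on $[d]=\{1,\ldots,d\}$, Ohsugi and Tsuchiya \cite{OT}
introduced the convex hull $\Bc_G\subset\RR^d$ of
\[
B(G)=\{{\bf 0},\pm\eb_1,\ldots,\pm\eb_d\}\cup\{\pm\eb_i\pm\eb_j : ij\in E(G)\},
\]
where $\eb_1,\ldots,\eb_d$ is the standard basis. Suppose that $G$ has a
bipartition $U\cup V=[d]$. We obtain a connected bipartite graph $\widehat G$
from $G$ by adding two adjacent vertices $u_0$ and $v_0$, joining $u_0$ to all
of $V$, and joining $v_0$ to all of $U$. Let $I_{\widehat G}$ be its interior
polynomial \cite{Kalman}, whose definition is recalled in
Section~\ref{sec:key}. Our aim is a new proof of the following theorem.

\begin{Theorem}[{\cite[Theorem 0.3]{OT}}]
\label{main}
For every bipartite graph $G$ on $[d]$, the polytope $\Bc_G$ is reflexive and
\begin{equation}
\label{formula}
h^*(\Bc_G,x)=(x+1)^d\, I_{\widehat G}\left(\frac{4x}{(x+1)^2}\right).
\end{equation}
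Consequently, $h^*(\Bc_G,x)$ is $\gamma$-positive, and it is real-rooted
exactly when $I_{\widehat G}$ is.
\end{Theorem}

The proof in \cite{OT} obtains reflexivity from a Gr\"obner basis and
(\ref{formula}) in three steps. First, $\Bc_G$ is cut into orthants, and
inclusion--exclusion leads to the root polytopes of the graphs $\widehat H$,
where $H$ runs over the induced subgraphs of $G$. Second, the theorem of
K\'alm\'an and Postnikov \cite{KP} turns their $h^*$-polynomials into interior
polynomials. Third, results of Oh \cite{Oh} and Postnikov \cite{Postnikov} on
generalized permutohedra show that these count vertex sets of matchings.
The first step was extended to locally anti-blocking polytopes in \cite{OT2}.
Versions of the second and third steps were recently given by Dai, Hou, Liu,
Thawinrak and Wang \cite{DHLTW} and by Thawinrak \cite{Thawinrak}, respectively,
again within Postnikov's theory of Minkowski sums of simplices.

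We avoid all three steps. In Section~\ref{sec:key}, we write both sides of
(\ref{formula}) in terms of one function $\alpha_G$, the maximum weight of a
stable set, and prove two properties of it (Lemma~\ref{key}).
In Section~\ref{sec:gamma}, these properties give two recurrences:
\begin{itemize}
\item if two vertices of $U$ have incomparable neighborhoods, then one can pass
to graphs with more edges;
\item if the neighborhoods are nested and $G$ has an edge, then one can pass
to graphs with fewer vertices.
\end{itemize}
Theorem~\ref{main} follows by induction. Section~\ref{sec:further}, which is
not needed for the proof, recovers some related results of \cite{OT}.

Several ingredients have precedents. The inequalities for $\Bc_G$ in
Proposition~\ref{ehrhart} belong to the theory of perfect graphs; see
\cite{KOS}. The computation of activities in Proposition~\ref{interior} is
that of \cite[proof of Proposition 3.4]{OT}, and the resulting sum is the
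support enumerator of \cite{DHLTW}. For interior polynomials, our first
recurrence is the case of a $4$-cycle in a relation of Kato
\cite[Corollary 1.3]{Kato}, who derived it using \cite{KP}. Here it is proved
directly and used to add edges rather than to delete them. The resulting
reduction to nested neighborhoods is analogous to the reduction of valuative
matroid invariants to Schubert matroids \cite{DF}. Our second recurrence uses
the bisimplicial edges of Golumbic and Goss \cite{GG}. Other recurrences for
the vertex sets of matchings appear in \cite{DK}. What we believe to be new is
the use of these two recurrences to prove (\ref{formula}).

\section{Two key properties of weighted stable sets}
\label{sec:key}

In this section and the next, $G$ is a graph with a fixed bipartition
$U\cup V=[d]$, where $U$ or $V$ may be empty. We write
$\eb_S=\sum_{i\in S}\eb_i$, and $s(\ab)$ denotes the number of nonzero
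coordinates of a vector $\ab$. A set of vertices is {\em stable} if it contains
no edge. For $\ab\in\ZZ_{\ge0}^d$, put
\[
\alpha_G(\ab)=\max\Bigl\{\sum_{i\in S}a_i : S\text{ is stable in }G\Bigr\}.
\]
Deleting a vertex $i$ with $a_i=0$ does not change this number.
A {\em decomposition} of $\ab$ in $G$ expresses $\ab$ as a sum of vectors of
the forms $\eb_i$ $(i\in[d])$ and $\eb_i+\eb_j$ $(ij\in E(G))$, with
repetitions allowed.

K\H{o}nig's theorem \cite{Konig} states that, in a bipartite graph, a largest
matching and a smallest vertex cover have the same size. Equivalently, the
size of a largest stable set is the least number of parts in a partition of the
vertex set into single vertices and edges. Applying this to the graph in which
each vertex $i$ of $G$ is replaced by $a_i$ copies, we get
\begin{equation}
\label{konig}
\alpha_G(\ab)=\text{the least number of summands in a decomposition of $\ab$ in $G$.}
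\end{equation}

First, we express the left side of (\ref{formula}) by $\alpha_G$.

\begin{Proposition}
\label{ehrhart}
The polytope $\Bc_G$ is reflexive, and $h^*(\Bc_G,x)=(1-x)^dF_G(x)$, where
\[
F_G(x)=\sum_{\ab\in\ZZ_{\ge0}^d}2^{s(\ab)}x^{\alpha_G(\ab)}.
\]
\end{Proposition}

\begin{proof}
Let $\Pc$ be the polytope of all $\yb\in\RR^d$ such that
$\sum_{i\in S}|y_i|\le1$ for every stable set $S$. It contains $B(G)$, and
hence $\Bc_G$. Take $\pb\in\ZZ^d$ and an integer $n\ge0$, and put
$\ab=(|p_1|,\ldots,|p_d|)$. Then $\pb\in n\Pc$ means that
$\alpha_G(\ab)\le n$. In that case, take a decomposition of $\ab$ with at most
$n$ summands by (\ref{konig}), restore the signs of $\pb$, and add copies of
${\bf 0}$. This writes $\pb$ as a sum of $n$ points of $B(G)$.
Thus every rational point of $\Pc$ lies in $\Bc_G$, and so $\Bc_G=\Pc$.

Since $\Pc$ is defined by inequalities $\langle\cb,\yb\rangle\le1$ with
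$\cb\in\{0,\pm1\}^d$, it is reflexive. Each $\ab\in\ZZ_{\ge0}^d$ arises from
$2^{s(\ab)}$ points $\pb$, and these lie in $n\Bc_G$ exactly for
$n\ge\alpha_G(\ab)$. Hence $\sum_{n\ge0}|n\Bc_G\cap\ZZ^d|\,x^n=F_G(x)/(1-x)$.
\end{proof}

Next, we turn to the right side. Let $H$ be a connected bipartite graph and $W$
one of its color classes, with a total order. A {\em hypertree} is a vector
$\fb\in\ZZ_{\ge0}^W$ such that some spanning tree of $H$ has degree $f_w+1$ at
every $w\in W$. A vertex $w\in W$ is {\em internally inactive} for $\fb$ if
$\fb-\eb_w+\eb_{w'}$ is a hypertree for some $w'<w$. The {\em interior
polynomial} $I_H(z)$ is the generating function of hypertrees by their number of
internally inactive vertices. It is well defined, that is, independent of the
order \cite[Theorem 5.4]{Kalman}.

For $H=\widehat G$ we take $W=V\cup\{v_0\}$ with $v_0$ first, and we abbreviate
$I_{\widehat G}$ to $J_G$. Since $U$ and $V$ may be exchanged from the outset,
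our proof covers both choices of color class. We regard $\ZZ_{\ge0}^V$ as a
subset of $\ZZ_{\ge0}^d$.

\begin{Proposition}
\label{interior}
Let $D(G)=\{\fb\in\ZZ_{\ge0}^V : \alpha_G(\eb_U+\fb)=|U|\}$. Then
\[
J_G(z)=\sum_{\fb\in D(G)}z^{s(\fb)}.
\]
Moreover, $J_G(0)=1$ and $\deg J_G\le d/2$.
\end{Proposition}

\begin{proof}
Call $\varphi:U\to W$ an {\em assignment} if $\varphi(u)$ is adjacent to $u$ in
$\widehat G$ for all $u\in U$. The hypertrees are precisely the vectors
$(|\varphi^{-1}(w)|)_{w\in W}$ given by assignments. Indeed, the edges
$u\varphi(u)$ and the edges at $u_0$ form a spanning tree with this hypertree.
Conversely, given a spanning tree, root it at $u_0$ and let $\varphi(u)$ be the
parent of $u$. Then each $w\in W$ has degree $|\varphi^{-1}(w)|+1$.

In any decomposition of $\eb_U+\fb$, exactly $|U|$ summands involve a vertex
of $U$. By (\ref{konig}), therefore, $\fb\in D(G)$ if and only if some
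decomposition has no other summands. Such a decomposition amounts to an
assignment with $|\varphi^{-1}(v)|=f_v$ for all $v\in V$, where a summand
$\eb_u$ stands for $\varphi(u)=v_0$. Since the coordinates of a hypertree sum to
$|U|$, forgetting the coordinate $v_0$ is a bijection from the hypertrees onto
$D(G)$.

The vertex $v_0$ is never internally inactive, nor is a vertex $v\in V$ with
$f_v=0$. If $f_v>0$, then reassigning one element of $\varphi^{-1}(v)$ to $v_0$
shows that $v$ is internally inactive. This proves the formula. Finally,
${\bf 0}\in D(G)$, and $s(\fb)\le\min\{|U|,|V|\}$ for all $\fb\in D(G)$.
\end{proof}

We call two edges $u_1v_1$ and $u_2v_2$ of $G$, with $u_1,u_2\in U$,
a {\em separated pair} if neither $u_1v_2$ nor $u_2v_1$ is an edge. For such a
pair, let
\[
G_1=G+u_1v_2,\qquad G_2=G+u_2v_1,\qquad G_{12}=G+u_1v_2+u_2v_1.
\]
An edge $uv$ is {\em bisimplicial} if every neighbor of $u$ is adjacent to every
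neighbor of $v$. Now we can state the two key properties.

\begin{Lemma}
\label{key}
Let $\ab\in\ZZ_{\ge0}^d$.
\begin{itemize}
\item[(a)] For a separated pair, we have
\[
\alpha_G(\ab)=\max\{\alpha_{G_1}(\ab),\alpha_{G_2}(\ab)\},\qquad
\alpha_{G_{12}}(\ab)=\min\{\alpha_{G_1}(\ab),\alpha_{G_2}(\ab)\}.
\]
\item[(b)] For a bisimplicial edge $uv$, we have
$\alpha_G(\ab+\eb_u+\eb_v)=\alpha_G(\ab)+1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Adding an edge cannot increase $\alpha$. A stable set of $G$ misses $u_1$ or
$v_1$, and so remains stable in $G_1$ or in $G_2$. This gives the first equality.
For the second, take a shortest decomposition of $\ab$ in $G_{12}$. As long as it
uses both $u_1v_2$ and $u_2v_1$, replace one copy of each by $u_1v_1$ and
$u_2v_2$. We end with a decomposition of the same length in $G_1$ or in $G_2$,
and (\ref{konig}) applies.

(b) An inclusion-maximal stable set containing neither $u$ nor $v$ would contain
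a neighbor of each, and these two neighbors are adjacent. Hence every maximal
stable set contains exactly one of $u$ and $v$. As the weights are nonnegative,
$\alpha_G$ is always attained at a maximal stable set.
\end{proof}

\section{$\gamma$-positivity and real-rootedness of $h^*(\Bc_G,x)$}
\label{sec:gamma}

In this section, we prove Theorem~\ref{main}. We begin by summing
Lemma~\ref{key} over the vectors counted by $F_G$ and $J_G$. Subgraphs of $G$
inherit its bipartition.

\begin{Proposition}
\label{recurrence}
{\rm (a)} For a separated pair, we have
\[
F_G=F_{G_1}+F_{G_2}-F_{G_{12}},\qquad J_G=J_{G_1}+J_{G_2}-J_{G_{12}}.
\]
{\rm (b)} For a bisimplicial edge $uv$ with $u\in U$ and $v\in V$, we have
\begin{align*}
F_G&=\frac{1+x}{1-x}\,(F_{G-u}+F_{G-v})-F_{G-u-v},\\
J_G&=J_{G-u}+J_{G-v}-(1-z)J_{G-u-v}.
\end{align*}
\end{Proposition}

\begin{proof}
(a) By Lemma~\ref{key} (a), the numbers $\alpha_G(\ab)$ and $\alpha_{G_{12}}(\ab)$
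are $\alpha_{G_1}(\ab)$ and $\alpha_{G_2}(\ab)$ in some order. Hence the first
identity holds separately for the terms indexed by each $\ab$. Taking
$\ab=\eb_U+\fb$, we see that the second holds separately for each
$\fb\in\ZZ_{\ge0}^V$.

(b) Let $F_0$, $F_u$ and $F_v$ be the parts of the sum $F_G$ in which
$a_u=a_v=0$, $a_u>0=a_v$ and $a_v>0=a_u$, respectively. Thus
\[
F_{G-u-v}=F_0,\qquad F_{G-v}=F_0+F_u,\qquad F_{G-u}=F_0+F_v.
\]
Every other $\ab$ is uniquely of the form $\bb+k(\eb_u+\eb_v)$, where $k\ge1$
and $\bb$ belongs to one of these three parts. We have
$\alpha_G(\ab)=\alpha_G(\bb)+k$ by Lemma~\ref{key} (b), and $s(\ab)-s(\bb)$
is $2$, $1$ or $1$ according to the part. Therefore
\begin{align*}
F_G&=F_0+F_u+F_v+\frac{x}{1-x}\,(4F_0+2F_u+2F_v)\\
&=\frac{1+x}{1-x}\,(2F_0+F_u+F_v)-F_0,
\end{align*}
which is the first identity.

The vectors $\fb\in D(G)$ with $f_v=0$ contribute $J_{G-v}$ to $J_G$.
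For $\fb=\gb+\eb_v$ with $\gb\in\ZZ_{\ge0}^V$, Lemma~\ref{key} (b) gives
\[
\alpha_G(\eb_U+\fb)=\alpha_{G-u}(\eb_{U\setminus\{u\}}+\gb)+1.
\]
So $\fb\in D(G)$ if and only if $\gb\in D(G-u)$. Here $s(\fb)=s(\gb)$ unless
$g_v=0$, in which case $\gb\in D(G-u-v)$ and $s(\fb)=s(\gb)+1$. Hence the
vectors with $f_v>0$ contribute $J_{G-u}+(z-1)J_{G-u-v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $z=4x/(1+x)^2$, so that $(1+x)^2(1-z)=(1-x)^2$. In view of
Proposition~\ref{ehrhart}, $\Bc_G$ is reflexive, and (\ref{formula}) asserts that
\[
(1-x)^dF_G(x)=(1+x)^dJ_G(z).
\]
We use induction on $d$ and, for fixed $U$ and $V$, on the number of non-edges
between $U$ and $V$. If $G$ has no edges (in particular, if $d=0$), then
$\alpha_G(\ab)=a_1+\cdots+a_d$. Hence $F_G=((1+x)/(1-x))^d$ and $J_G=1$, as
required.

If $G$ has a separated pair, then $G_1$, $G_2$ and $G_{12}$ have fewer non-edges,
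and we are done by Proposition~\ref{recurrence} (a).

Suppose that $G$ has an edge but no separated pair. Then the neighborhoods of the
vertices of $U$ are totally ordered by inclusion. Choose $u\in U$ with the
smallest nonempty neighborhood, and let $v$ be a neighbor of $u$. The
neighborhood of any neighbor of $v$ is nonempty, and so contains that of $u$.
Thus $uv$ is bisimplicial. By Proposition~\ref{recurrence} (b), both sides of
the required identity satisfy
\[
h_G=(1+x)(h_{G-u}+h_{G-v})-(1-x)^2h_{G-u-v}.
\]
This completes the induction and proves (\ref{formula}).

By Proposition~\ref{interior}, $J_G$ has nonnegative coefficients, constant term
$1$ and degree $k\le d/2$. Hence (\ref{formula}) shows that $h^*(\Bc_G,x)$ is
$\gamma$-positive. Writing $J_G(z)=\prod_{j=1}^k(1+c_jz)$ with nonzero complex
numbers $c_j$, we also get
\[
h^*(\Bc_G,x)=(1+x)^{d-2k}\prod_{j=1}^k\bigl(x^2+(2+4c_j)x+1\bigr).
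\]
If $J_G$ is real-rooted, then its roots are negative. So each $c_j$ is positive,
and each quadratic factor has real roots. Conversely, if $h^*(\Bc_G,x)$ is
real-rooted, then each $-(2+4c_j)$ is a sum of two real roots. So each $c_j$ is
real, and $J_G$ is real-rooted.
\end{proof}

\begin{Example}
Let $G$ consist of two disjoint edges. They form a separated pair, $G_1$ and
$G_2$ are paths on four vertices, and $G_{12}$ is a $4$-cycle.
Proposition~\ref{recurrence} (b) gives $J_{G_1}=J_{G_2}=1+3z+z^2$ and
$J_{G_{12}}=1+4z+z^2$. Hence $J_G=(1+z)^2$ by Proposition~\ref{recurrence} (a),
and $h^*(\Bc_G,x)=(1+6x+x^2)^2$. This agrees with the fact that $\Bc_G$ is the
free sum of two copies of the square $[-1,1]^2$.
\end{Example}

\section{Matchings, root polytopes and reflexivity}
\label{sec:further}

The two facts on which the original proof rests follow from the same induction.

\begin{Proposition}[{\cite{KP}, \cite[Proposition 3.4]{OT}}]
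Let $G$ be a bipartite graph on $[d]$, and let $M_G(z)=\sum_S z^{|S|/2}$, where
$S$ runs over the vertex sets of matchings of $G$. Then
\[
I_{\widehat G}(z)=M_G(z)=h^*(\Bc_G\cap\RR_{\ge0}^d,z).
\]
\end{Proposition}

\begin{proof}
All three are $1$ when $G$ has no edges, so it suffices to check that the last
two obey the recurrences for $J_G$. By (\ref{konig}), $S$ is the vertex set of a
matching if and only if $\alpha_G(\eb_S)=|S|/2$. As in
Proposition~\ref{ehrhart}, the third polynomial is $(1-z)^dF_G^+$, where
$F_G^+=\sum_{\ab\in\ZZ_{\ge0}^d}z^{\alpha_G(\ab)}$. Thus Lemma~\ref{key} (a)
gives the first recurrence in both cases.

Let $uv$ be bisimplicial. The sets $S$ that miss $u$ or $v$ contribute
$M_{G-u}+M_{G-v}-M_{G-u-v}$, and the others contribute $zM_{G-u-v}$ by
Lemma~\ref{key} (b). The same lemma gives
$(1-z)F_G^+=F_{G-u}^++F_{G-v}^+-F_{G-u-v}^+$, which we multiply by
$(1-z)^{d-1}$. This is the second recurrence in both cases.
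\end{proof}

For completeness, we also prove the characterization of reflexivity without
Gr\"obner bases. As in \cite{OT}, the triangulation is built from the orthants.

\begin{Proposition}[{\cite[Theorem 0.1]{OT}}]
For a simple graph $G$, the polytope $\Bc_G$ is reflexive if and only if $G$ is
bipartite. In this case it has a regular unimodular triangulation.
\end{Proposition}

\begin{proof}
Let $C$ be the vertex set of an odd cycle. Then $\eb_C$ is half the sum of the
vectors $\eb_i+\eb_j$ along the cycle, while the coordinate sum is at most $2$ on
$\Bc_G$. So the least $\lambda\ge0$ with $\eb_C\in\lambda\Bc_G$ is $|C|/2$.
For a reflexive polytope this number would be an integer.

Now let $G$ be bipartite. The proof of Proposition~\ref{ehrhart} shows that
$\Bc_G$ is reflexive, and that its intersection with any closed orthant is the
convex hull of the points of $B(G)$ in that orthant. These intersections are
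therefore the maximal cells of the regular subdivision given by the heights
$\sum_i|p_i|$ on $B(G)$. Perturb the heights to refine it to a regular
triangulation. Up to coordinate reflections, each simplex has its vertices in
$B(G)\cap\RR_{\ge0}^d$. The unimodular map
$(\pb,t)\mapsto(\pb,t-\sum_{i\in U}p_i)$ sends these points, with $t=1$, to the
columns of the incidence matrix of $\widehat G$ with the row $v_0$ deleted.
The incidence matrix of a bipartite graph is totally unimodular, so every
simplex is unimodular.
\end{proof}

\end{document}
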